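\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Exact long-time dynamics of a bosonic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The long-time behavior of a one-dimensional bosonic Josephson junction is
derived rigorously from the many-boson Schr\"odinger equation.
For almost every barrier in a three-parameter family and all but countably
many repulsion strengths, however weak, the junction is proved to equilibrate.
The time-averaged imbalance vanishes, and the temporal fluctuations of the
reduced density matrices tend to zero with growing particle number $N$.
For typical initial condensates the temporal variance of the survival
probability is $\exp(-N^{1/2+o(1)})$. Neither the Bose-Hubbard model nor any
other model with a fixed number of time-independent orbitals can reproduce
this law.
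\end{abstract}
\maketitle

Ultracold atoms in double-well traps allow one to watch an isolated many-body
system tunnel. Josephson oscillations and self-trapping, predicted from
two-mode theories \cite{Milburn,Smerzi}, have both been observed
\cite{Albiez,Levy}, and so has the relaxation of a one-dimensional (1D)
junction \cite{Pigneur}. Sakmann, Streltsov, Alon and Cederbaum \cite{Sakmann}
solved the Schr\"odinger equation of a 1D junction numerically and found that
the Gross-Pitaevskii and Bose-Hubbard (BH) descriptions fail early on.
At one strong coupling, with 10 and 100 bosons, they saw the density and other
observables approach stationary values. Simulations have since been extended
to larger systems and other traps \cite{Universality,Saha}.
Analytical results on the long-time fluctuations \cite{Chuchem} and on the
eventual loss of self-trapping \cite{Bardin} concern the BH model, whose
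rigorous derivation in Ref.~\cite{Olgiati} is for the ground state.

In this work we prove that the full continuum junction equilibrates.
The phenomenon of Ref.~\cite{Sakmann} turns out to require no strong
interaction. For a generic barrier it occurs at every repulsive coupling
outside a countable set, on both sides of the self-trapping threshold.
We bound the remaining fluctuations for all large particle numbers, determine
their stretched exponent for typical condensates, and show that the BH model
overestimates them by more than any power of $N$. All statements concern
averages over infinite time.

General theorems \cite{Reimann,Linden,Short,Kastner} reduce equilibration to
two hypotheses: the energy gaps are nondegenerate, and the initial state is
spread over many eigenstates. The second has been proved in several lattice
settings \cite{Farrelly,Wilming}, notably for random product states
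\cite{HuangHarrow,Huang}, and unconditional thermalization is known for a
free-fermion chain \cite{Shiraishi}. We know of no verification of both
hypotheses for a trapped interacting Bose gas, and this is what we supply.

To fix notation, let $H|a\rangle=E_a|a\rangle$ with orthonormal $|a\rangle$,
let $\psi_a=\langle a|\Psi(0)\rangle$, and let a bar denote
$\lim_{T\to\infty}T^{-1}\int_0^Tdt$. We call $H$ \emph{nonresonant} if
$E_a-E_b=E_{a'}-E_{b'}$ forces $(a,a')=(b,b')$ or $(a,b)=(a',b')$.
The spectrum is then simple, and every bounded operator $A$ has
$\overline{\langle A\rangle}=\sum_a|\psi_a|^2A_{aa}$ and \cite{Short,Kastner}
\begin{equation}\label{var}
\overline{\big|\langle A\rangle_t-\overline{\langle A\rangle}\big|^2}
=\sum_{a\ne b}|\psi_a|^2|\psi_b|^2|A_{ab}|^2\le\|A\|^2P,
\qquad P=\sum_a|\psi_a|^4 .
\end{equation}
The equality is immediate for finite expansions, which approximate
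$\langle A\rangle_t$ uniformly in $t$. The inequality follows from
$2|\psi_a|^2|\psi_b|^2\le|\psi_a|^4+|\psi_b|^4$.

Two kinds of observables will be followed. The first is the survival
probability $p_L(t)$, the expected fraction of bosons at $x<0$. Its distance
from equilibrium is measured by
\begin{equation}
\Delta^2=\overline{\left(p_L(t)-\tfrac12\right)^2},
\end{equation}
so that $|p_L(t)-\frac12|>\delta$ for at most a fraction $\Delta^2/\delta^2$
of the time. The second is the reduced $k$-body density matrix
$\rho^{(k)}(t)$, normalized to unit trace. The trace norm $\|\cdot\|_1$ of a
change in $\rho^{(1)}$ bounds the $L^1$ change of the density per particle and
the $\ell^1$ change of the fractional natural occupations.

The junction is that of Ref.~\cite{Sakmann}. In dimensionless units,
\begin{equation}
H=\sum_{j=1}^Nh(x_j)+\lambda_0\sum_{i<j}\delta(x_i-x_j),\qquad
h=-\tfrac12\partial_x^2+V(x),
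\end{equation}
with $\lambda=\lambda_0(N-1)>0$ held fixed. The reference double well is
$V_0=\frac12(|x|-2)^2$ for $|x|\ge\frac12$, continued by the spline
$V_0=\frac53-\frac72x^2+\frac83|x|^3$, which has the barrier height $1.667$
used there. Some freedom in the trap is needed: in a harmonic trap, for
instance, the center of mass oscillates forever at any coupling.
We vary only the top of the barrier,
\begin{equation}\label{family}
V(x)=[1-\epsilon_1\eta(x)]V_0(x)+\epsilon_2\,\eta(x/w),\qquad 0<w\le\tfrac12 .
\end{equation}
Here $\eta$ is smooth and even, $0\le\eta\le1$, with $\eta=1$ for
$|x|\le\frac18$ and $\eta=0$ for $|x|\ge\frac14$.
Let $V_+=\frac12(x+2)^2$, and call $V$ \emph{admissible} if $V\ge0$ and
$V'\le V_+'$. One checks that $V_0'-V_+'$ is nonpositive everywhere and at most
$-\frac12$ for $|x|\le\frac14$. Hence for each $w$ all sufficiently small
$\epsilon_1,\epsilon_2$ are admissible. The levels $e_1<e_2<\dots$ of $h$ have
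real orbitals $\phi_k$, and $ck\le e_k\le Ck$ for admissible $V$.
Throughout, $c,C>0$ denote constants independent of $N$.

We consider three preparations and write $y=x+2$.

(i) The initial state is the many-body ground state $\Psi_0>0$ of $H_+$, the
Hamiltonian with $V$ replaced by $V_+$. This is the protocol of
Ref.~\cite{Sakmann}.

(ii) The same state carries a weak random phase,
$\Psi(0)=e^{i\sum_j\theta(y_j)}\Psi_0$, where
\begin{equation}
\theta(y)=\epsilon\sum_{m\ge1}\frac{1}{m2^m}\sum_{l=0}^{2^m-1}
\xi_{ml}\,f(2^my-l).
\end{equation}
The $\xi_{ml}$ are independent standard Gaussians, and $f$ is real, smooth and
supported in $(0,1)$, with $\int f=0$ and $\int f^2=1$.

(iii) All bosons occupy the orbital $\phi/\|\phi\|$, where
\begin{equation}
\phi=\phi_L+\epsilon\sum_{k\ge3}\frac{\zeta_k}{k\ln k}\,\phi_k .
\end{equation}
Here $\phi_L=(\phi_1+\phi_2)/\sqrt2$ is the left-localized BH orbital, and the
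$\zeta_k$ are independent complex Gaussians with $\E|\zeta_k|^2=1$.

In (ii) and (iii) the perturbation is independent of $N$, and $\epsilon>0$ may
be as small as desired. Its mean energy is finite, since
$\E\int\theta'^2=O(\epsilon^2)$ and $\sum_ke_k/(k\ln k)^2<\infty$.
The results below hold for individual realizations, without ensemble averaging.

Our first result concerns the spectrum and applies to every initial state.

\emph{Theorem 1. For every $w$ outside a countable set and almost every
$(\epsilon_1,\epsilon_2)$, the following holds. For all but countably many
$\lambda$, $H$ is nonresonant for every $N\ge2$, and $\overline{p_L}=\frac12$
for every initial state.}

\emph{Proof.} For finitely supported integer vectors $u,v$ put
\begin{equation}
B(u,v)=\sum_{k,l}(2-\delta_{kl})\,u_kv_lW_{kl},\qquad
W_{kl}=\int\phi_k^2\phi_l^2\,dx .
\end{equation}
Suppose first that
\begin{equation}\label{cond}
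u\cdot e\ne0\quad\text{and}\quad B(u,v)\ne0\qquad\text{for all }u,v\ne0 .
\end{equation}
The contact interaction is infinitesimally form bounded by the kinetic energy.
Thus $H(\lambda_0)$ is a self-adjoint holomorphic family of type (B) with
compact resolvent. Such a family has a complete orthonormal set of eigenvectors
whose eigenvalues are analytic on the whole real axis \cite{Kato}.
By (\ref{cond}) the levels at $\lambda_0=0$ are simple. They are labeled by
occupation vectors $n$, and first-order perturbation theory gives
\begin{equation}
E_n=n\cdot e+\frac{\lambda_0}{2}\Big[B(n,n)-\sum_kW_{kk}n_k\Big]
+O(\lambda_0^2).
\end{equation}
Assume that $E_n-E_m-E_{n'}+E_{m'}$ vanishes identically in $\lambda_0$.
The zeroth order gives $n-m=n'-m'=:u$, and the first order then gives
$B(u,m-m')=0$. So $u=0$ or $m=m'$, which are the two trivial cases.
Every other combination is a nonzero analytic function and has countably many
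zeros. Discarding these zeros for all combinations and all $N$ makes $H$
nonresonant. Each eigenstate then has definite parity and populates the wells
equally, so $\overline{p_L}=\frac12$.

It remains to establish (\ref{cond}). One-dimensional levels never cross, so
$u\cdot e$ and $B(u,v)$ are real analytic in $(\epsilon_1,\epsilon_2)$ on all
of $\mathbb R^2$. As in other genericity proofs \cite{Privat}, it suffices to
find one point where they have a nonzero derivative. We take
$(\epsilon_1,\epsilon_2)=(1,0)$. There $V\ge0$ everywhere and $V=0$ on
$I=(-\frac18,\frac18)$. On $I$ we therefore have
$\phi_k=\alpha_ke^{iq_kx}+\mathrm{c.c.}$, with $\alpha_k\ne0$ and with
$q_k=\sqrt{2e_k}>0$ strictly increasing in $k$.

The derivative of either function with respect to $\epsilon_2$ has the form
$\int G(x)\eta(x/w)dx$ with $G$ even. For $u\cdot e$ we have
$G=\sum_ku_k\phi_k^2$. This is not identically zero on $I$, because its highest
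frequency comes from a single $k$. For the second function write
$B=\sum_{kl}r_{kl}W_{kl}$, where
$r_{kl}=\frac12(2-\delta_{kl})(u_kv_l+u_lv_k)$, and put
$g_k=\sum_lr_{kl}\phi_l^2$. The first-order change of the orbitals gives
\begin{equation}\label{resp}
G=-4\sum_k\phi_k\chi_k,\qquad
(h-e_k)\chi_k=\big(g_k-\langle\phi_k|g_k|\phi_k\rangle\big)\phi_k,
\qquad \chi_k\perp\phi_k .
\end{equation}
On $I$ this equation has constant coefficients. Hence $G$ is a finite sum of
polynomials times exponentials there, with frequencies among $0$, $\pm2q_k$,
$\pm2q_l$ and $\pm2q_k\pm2q_l$, where $r_{kl}\ne0$.
Let $k_0$ and $l_0$ be the largest indices in the supports of $u$ and $v$.
Then $r_{k_0l_0}\ne0$, and only $\{k,l\}=\{k_0,l_0\}$ produces the highest
frequency $2(q_{k_0}+q_{l_0})$. By (\ref{resp}), each such ordered pair
contributes
\begin{equation}
-\frac{2\,r_{kl}\,\alpha_k^2\alpha_l^2}{q_l(q_k+q_l)}
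\end{equation}
to its coefficient. These contributions have the same phase and cannot cancel,
so again $G\not\equiv0$ on $I$.

In both cases $G$ coincides on $I$ with a nonzero even entire function
$\sum_jG_jx^{2j}$, and
$\int G\,\eta(x/w)dx=\sum_jG_jw^{2j+1}\int x^{2j}\eta\,dx$.
All these moments of $\eta$ are positive, so the derivative vanishes for only
finitely many $w\in(0,\frac12]$. For any other $w$, the zeros of the function
in the $(\epsilon_1,\epsilon_2)$ plane form a null set. There are countably
many pairs $u,v$, and (\ref{cond}) follows. $\square$

Theorem 1 carries the absence of permanent self-trapping from the BH model
\cite{Bardin} over to the full Schr\"odinger equation. An average of $\frac12$
would still allow large oscillations. Our main result excludes them.

\emph{Theorem 2. Let $V$ be admissible, and let $\lambda>0$ be such that $H$ is
nonresonant for every $N$. For each of the three preparations and each fixed
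$k$,}
\begin{equation}\label{main}
\Delta^2\le\tfrac14P,\qquad
\overline{\big\|\rho^{(k)}(t)-\overline{\rho^{(k)}}\big\|_1}
\le C\,P^{1/(6k+2)} .
\end{equation}
\emph{For preparation (i), $P\le CN^{-1/7}$. For almost every realization of
(ii) and every $\beta<\frac13$, and for almost every realization of (iii) and
every $\beta<\frac12$,}
\begin{equation}\label{stretched}
P\le\exp(-N^\beta)\qquad\text{\emph{for all sufficiently large }}N .
\end{equation}

The constant in (\ref{main}) may depend on $k$ and on the realization.
The proof starts from a pointwise property of the interacting ground state
that is uniform in $N$.

\emph{Lemma 1. The ground state has the form
$\Psi_0=\exp(-\frac12\sum_jy_j^2+S)$, with}
\begin{equation}\label{lip}
|S(\mathbf y)-S(\mathbf y')|\le\lambda\sum_j|y_j-y_j'| .
\end{equation}

\emph{Proof.} In the sector $y_1<\dots<y_N$ the interaction is the boundary
condition $(\partial_{j+1}-\partial_j)\Psi=\lambda_0\Psi$ at $y_j=y_{j+1}$.
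It is satisfied by $\Omega=\exp(\mathbf b\cdot\mathbf y-\frac12|\mathbf y|^2)$
with $b_j=\lambda_0(j-\frac{N+1}2)$. Note that $|b_j|\le\lambda/2$ and that
$\mathbf b\cdot\mathbf y\ge0$ in the sector. Up to an additive constant,
\begin{equation}
\Omega^{-1}H_+\Omega=-\tfrac12\nabla^2-(\mathbf b-\mathbf y)\cdot\nabla
+\mathbf b\cdot\mathbf y ,
\end{equation}
with Neumann conditions. By the Feynman-Kac formula, $F=\Psi_0/\Omega$ is the
limit as $t\to\infty$, after normalization, of
$F_t(\mathbf y)=\E\exp(-\int_0^t\mathbf b\cdot\mathbf X\,ds)$.
Here $\mathbf X$ is the reflected diffusion \cite{Tanaka} that starts at
$\mathbf y$ and obeys
\begin{equation}
dX_j=dB_j+(b_j-X_j)dt+d\ell_{j-1}-d\ell_j .
\end{equation}
The $B_j$ are independent Brownian motions, $\ell_0=\ell_N=0$, and $\ell_j$ is
nondecreasing and grows only when $X_j=X_{j+1}$.

We drive two solutions by the same noise, as is done for rank-based diffusions
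\cite{Jourdain}, and set $D_j=X_j-X_j'$. For $\varphi(s)=|s|^p$ with $p>1$,
\begin{equation}
d\sum_j|D_j|^p=-p\sum_j|D_j|^pdt
+\sum_j[\varphi'(D_{j+1})-\varphi'(D_j)](d\ell_j-d\ell_j').
\end{equation}
When $\ell_j$ grows we have $D_{j+1}\le D_j$, and when $\ell_j'$ grows we have
$D_{j+1}\ge D_j$. The last sum is therefore nonpositive. Letting $p\to1$ gives
$\sum_j|D_j(t)|\le e^{-t}\sum_j|y_j-y_j'|$. Thus $\ln F_t$, and with it
$\ln F$, obeys (\ref{lip}) with constant $\lambda/2$. The same is true of
$\mathbf b\cdot\mathbf y$, which proves (\ref{lip}) in the sector.
Sorting coordinates does not increase $\ell^1$ distances, so it holds
everywhere. $\square$

Let the positions be distributed according to $\Psi_0^2$. Integrating out
coordinates preserves the Lipschitz bound. The conditional density of $y_j$
given $y_1,\dots,y_{j-1}$ is therefore $\varrho(y)=e^{-y^2+\sigma(y)}$ with
$|\sigma'|\le2\lambda$. Consequently
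\begin{equation}\label{rho}
\varrho\le C,\qquad|\varrho'|\le C,\qquad
\varrho\ge c\ \text{ on }[0,3],
\end{equation}
with constants that depend on $\lambda$ alone.

\emph{Proof of Eq.~(\ref{main}).} The first bound is (\ref{var}) for the
operator of $p_L-\frac12$, whose norm is $\frac12$.
For the second we use $\langle H\rangle\le CN$. In case (i) this follows from
$V\le V_+$ and a Gaussian trial state for $H_+$. In case (ii) the phase adds at
most $CN\int\theta'^2$, by (\ref{rho}). In case (iii) it holds because $\phi$
almost surely has finite energy.
The interaction is nonnegative, so at all times the weight of $\rho^{(1)}$
outside the lowest $m$ orbitals is at most $C/m$.
Projecting $\rho^{(k)}(t)$ and its average onto these orbitals thus changes them
by at most $Cm^{-1/2}$ in trace norm. By (\ref{var}), each of the remaining
$m^{2k}$ matrix elements has temporal variance at most $P$.
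The time-averaged trace distance is hence at most
$Cm^{-1/2}+m^{3k/2}P^{1/2}$. Take $m=\lceil P^{-1/(3k+1)}\rceil$. $\square$

The estimates on $P$ come next, beginning with the unperturbed ground state.
The idea is that the quench turns center-of-mass fluctuations into a broad
energy distribution.

\emph{Proof for preparation (i).} Shift the zero of energy so that $H=K+Y$.
Here $K\ge0$ is $H_+$ minus its ground-state energy, and
$Y=\sum_j(V-V_+)(x_j)$ satisfies $|\nabla Y|^2\le CN$.
For $\Psi=u\Psi_0$ one has $\langle K\rangle=\frac12\int|\nabla u|^2\Psi_0^2$.
Energy conservation and the continuity equation give
\begin{equation}
\Big|\frac{d\langle K\rangle}{dt}\Big|
=\Big|\int\nabla Y\cdot\mathrm{Im}(u^*\nabla u)\,\Psi_0^2\Big|
\le C\sqrt{N\langle K\rangle},
\end{equation}
so $\langle K\rangle\le CNt^2$ in the state $\Psi(t)$. The same bound holds in
the state $e^{itY}\Psi_0$. Let $R(t)=\langle\Psi_0|\Psi(t)\rangle$.
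Duhamel's formula and the Cauchy-Schwarz inequality for $K$ yield
\begin{equation}\label{duh}
\big|R(t)-\E e^{-itY}\big|
=\Big|\int_0^t\langle e^{i(t-s)Y}\Psi_0|K|\Psi(s)\rangle\,ds\Big|\le CNt^3 ,
\end{equation}
where $\E$ refers to $\Psi_0^2$.

Since $V_+$ is harmonic, the center of mass $y_c=N^{-1}\sum_jy_j$ is
independent of the relative coordinates and has a Gaussian density bounded by
$\sqrt{N/\pi}$. By (\ref{rho}), each boson has conditional probability at least
$c$ of lying at $x>\frac12$. The event $\mathcal A$ that at least $cN/2$ bosons
lie there thus fails with probability exponentially small in $N$.
Now $V'-V_+'$ is nonpositive and equals $-4$ for $x>\frac12$.
For fixed relative coordinates, $\mathcal A$ is therefore a half line in $y_c$
on which $\partial Y/\partial y_c\le-2cN$. It follows that the distribution of
$Y$, restricted to $\mathcal A$, has a density bounded by $CN^{-1/2}$.
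Plancherel's theorem gives
$\int|\E\,1_{\mathcal A}e^{-itY}|^2dt\le CN^{-1/2}$.
Using the positivity of the Fej\'er kernel and then (\ref{duh}), we obtain
\begin{equation}
P\le\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)|R(t)|^2dt
\le C\Big(\frac1{T\sqrt N}+e^{-cN}+N^2T^6\Big).
\end{equation}
The choice $T=N^{-5/14}$ gives $P\le CN^{-1/7}$. $\square$

A much stronger bound holds once the initial state has slight structure on
short length scales. On a lattice, each independently randomized site lowers
the mean of $P$ by a constant factor, whatever the eigenbasis
\cite{HuangHarrow}. Trapped bosons have no such sites, but a growing number of
weakly perturbed modes can take their place. The tool is Nelson's
hypercontractive inequality \cite{Nelson}, whose connection with coherent
states is known from Ref.~\cite{Carlen}. For independent, identically
distributed, centered Gaussian vectors $\xi,\xi'$, define
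\begin{equation}
(\mathcal Tg)(\xi)=\E_{\xi'}\,g\big(\xi/\sqrt3+\sqrt{2/3}\,\xi'\big).
\end{equation}
The inequality states that $\E|\mathcal Tg|^4\le(\E|g|^2)^2$.

\emph{Lemma 2. Let $\tilde\Phi_\xi$ be vectors with
$\E\|\tilde\Phi_\xi\|^2<\infty$, and let $\Phi=\mathcal T\tilde\Phi$.
For every orthonormal system $|a\rangle$,}
\begin{equation}\label{hyp}
\E\sum_a|\langle a|\Phi_\xi\rangle|^4\le
\E\,|\langle\tilde\Phi_\xi|\tilde\Phi_{\xi'}\rangle|^2 .
\end{equation}

\emph{Proof.} Put $\tau=\E|\tilde\Phi_\xi\rangle\langle\tilde\Phi_\xi|$.
Nelson's inequality bounds the left side by
$\sum_a\langle a|\tau|a\rangle^2\le\mathrm{tr}\,\tau^2$, and
$\mathrm{tr}\,\tau^2$ is the right side. $\square$

\emph{Proof for preparation (ii).} Choose $\gamma\in(\frac13,\frac12)$ with
$1-2\gamma>\beta$, and choose $m$ such that $L=2^m\in[N^\gamma,2N^\gamma)$.
We condition on the coefficients of all other scales and write
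$\xi=(\xi_{ml})_l$. Define
\begin{equation}
z_l(y)=\frac{\epsilon f(Ly-l)}{mL},\qquad
Z_j=\sum_{i\le j}z(y_i)\in\mathbb R^L,\qquad
\Gamma=\frac{\epsilon^2N}{m^2L^2}.
\end{equation}
Then $\Psi(0)=e^{i\xi\cdot Z_N}\Psi'$ with $|\Psi'|=\Psi_0$.
Let $\E_j$ be the expectation over $y_j$ given the earlier positions, and write
$z=z(y_j)$. The $z_l$ have disjoint supports and zero integrals, so
(\ref{rho}) gives, for $\mathbf t\in\mathbb R^L$,
\begin{equation}\label{mom}
|z|^2\le\frac{C_0\Gamma}N,\quad
\E_j|z|^2\ge\frac{c\,\Gamma}N,\quad
|\E_jz|^2\le\frac{C\Gamma}{NL^3},\quad
\E_j(\mathbf t\cdot z)^2\le\frac{C\Gamma|\mathbf t|^2}{NL}.
\end{equation}
Our choice of $\gamma$ makes $N/L^3$, $\Gamma/L$ and $\Gamma/\sqrt N$ tend to
zero. Hence, uniformly for $|\mathbf t|^2=O(\Gamma)$,
\begin{equation}\label{small}
|\mathbf t\cdot z|=o(1),\qquad
|\E_j\mathbf t\cdot z|+\E_j(\mathbf t\cdot z)^2=o(\Gamma/N).
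\end{equation}

Let $\mathcal G$ be the set of configurations with
$|Z_j|^2\le(C_0+2)\Gamma$ for all $j\le N$. As long as $Z_{j-1}$ obeys this
bound, Eqs.~(\ref{mom}) and (\ref{small}), together with $e^s\le1+s+s^2$ for
$|s|\le1$, give for large $N$
\begin{equation}
\E_j\exp\big(|Z_j|^2-|Z_{j-1}|^2\big)\le\exp[(C_0+1)\Gamma/N].
\end{equation}
Stopping the sum at the first violation and applying Markov's inequality, we
find $\mathrm{Prob}(\mathcal G^c)\le e^{-\Gamma}$.

Next take an independent copy of the positions, marked by primes, and set
$Q_j=-|Z_j|^2-|Z_j'|^2+6Z_j\cdot Z_j'$. Its increment is
\begin{equation}
(6Z_{j-1}'-2Z_{j-1})\cdot z+(6Z_{j-1}-2Z_{j-1}')\cdot z'
-|z|^2-|z'|^2+6z\cdot z' .
\end{equation}
Suppose that $Z_{j-1}$ and $Z_{j-1}'$ both obey the bound defining
$\mathcal G$. The first two terms are then covered by (\ref{small}), and
$\E_j(z\cdot z')=\E_jz\cdot\E_jz'=o(\Gamma/N)$. The increment is thus $o(1)$,
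with conditional mean at most $-(2c-o(1))\Gamma/N$ and conditional mean square
$o(\Gamma/N)$. Hence $\E_je^{Q_j-Q_{j-1}}\le e^{-c\Gamma/N}$ for large $N$,
and iteration gives
\begin{equation}\label{Q}
\E\big[1_{\mathcal G}1_{\mathcal G'}e^{Q_N}\big]\le e^{-c\Gamma}.
\end{equation}

We now apply Lemma 2 in $L^2(\mathbb R^N)$, where no permutation symmetry is
required, to
\begin{equation}
\Phi_\xi=1_{\mathcal G}\,e^{i\xi\cdot Z_N}\Psi',\qquad
\tilde\Phi_\xi=1_{\mathcal G}\,e^{i\sqrt3\,\xi\cdot Z_N+|Z_N|^2}\Psi' .
\end{equation}
A Gaussian integration confirms that $\Phi=\mathcal T\tilde\Phi$.
Integrating over $\xi$ and $\xi'$ on the right of (\ref{hyp}) produces the
exponent $2|Z_N|^2+2|Z_N'|^2-3|Z_N-Z_N'|^2=Q_N$, so that side equals the left
side of (\ref{Q}). The omitted part $\Psi(0)-\Phi_\xi$ has squared norm at most
$e^{-\Gamma}$. Using $|s+s'|^4\le8|s|^4+8|s'|^4$ we arrive at
\begin{equation}
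\E P\le8e^{-c\Gamma}+8e^{-2\Gamma},\qquad
\Gamma\ge c\,N^{1-2\gamma}/\ln^2N .
\end{equation}
By Markov's inequality, the probabilities of $P>\exp(-N^\beta)$ are summable
over $N$. The Borel-Cantelli lemma gives (\ref{stretched}). $\square$

\emph{Proof for preparation (iii).} Choose $\gamma\in(\frac12,1)$ with
$1-\gamma>\beta$, and put $L=\lceil N^\gamma\rceil$. We condition on the
component $\chi$ of $\phi$ outside the block $L<k\le2L$. It satisfies
$1\le\|\chi\|\le\|\phi\|$. For $k$ in the block let
$s_k=N\epsilon^2/(\|\chi\|k\ln k)^2$, and let $\Gamma=\sum_ks_k$.
Then $\max_ks_k\to0$ uniformly in $\chi$, and
$\Psi(0)=\Phi_\zeta/\|\Phi_\zeta\|$ with
\begin{equation}
\Phi_\zeta=\Big(\frac{\chi}{\|\chi\|}
+\sum_k\sqrt{s_k/N}\,\zeta_k\phi_k\Big)^{\otimes N}.
\end{equation}
This is a holomorphic polynomial in $\zeta$. By the mean value property,
Lemma 2 applies with $\tilde\Phi_\zeta=\Phi_{\sqrt3\zeta}$.
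The variable $\omega=\sum_ks_k\zeta_k^*\zeta_k'$ has a distribution invariant
under phase rotations. Its powers are therefore orthogonal, and
$\binom Nj\le N^j/j!$ gives
\begin{equation}\label{cond1}
\E\sum_a|\langle a|\Phi_\zeta\rangle|^4\le\E\,|1+3\omega/N|^{2N}
\le\E\,|e^{3\omega}|^2=\prod_k(1-9s_k^2)^{-1}=e^{o(\Gamma)} .
\end{equation}
On the other hand, $\|\Phi_\zeta\|^4=(1+\sum_ks_k|\zeta_k|^2/N)^{2N}$.
For large $N$ this is at least $e^{\Gamma/2}$ unless
$\sum_ks_k|\zeta_k|^2<\Gamma/2$. The latter event has probability at most
$e^{\Gamma/2}\prod_k(1+s_k)^{-1}=e^{-\Gamma/2+o(\Gamma)}$.
Since $P\le1$, we conclude from (\ref{cond1}) that
$\E[P\,|\,\chi]\le2e^{-\Gamma/3}$ for large $N$.
Almost surely $\|\chi\|^2\le\ln N$ for all large $N$, and on this event
$\Gamma\ge cN^{1-\gamma}/\ln^3N$. Markov's inequality and the Borel-Cantelli
lemma again give (\ref{stretched}). $\square$

Finally we ask how small the fluctuations can be, both in the exact dynamics
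and in the models commonly used to describe it. Let
$\mu=|p_L(0)-\frac12|$ be the initial imbalance. In cases (i) and (ii) the
initial density is symmetric about $x=-2$, so (\ref{rho}) gives $\mu\ge c$.
In case (iii), $\mu$ does not depend on $N$.

\emph{Theorem 3. Under the assumptions of Theorem 2, each of the three
preparations with $\mu>0$ satisfies $\Delta^2\ge\exp(-C\sqrt N)$.
In contrast, any model of $N$ bosons with a time-independent Hamiltonian and
$M$ time-independent orbitals satisfies, with its own initial imbalance $\mu$,}
\begin{equation}\label{modes}
\Delta\ge\mu\,(N+1)^{1-M}.
\end{equation}

\emph{Proof.} The Hilbert space of such a model has dimension
$d\le(N+1)^{M-1}$. Hence $p_L(t)-\frac12$ contains at most $d^2$ frequencies.
Their amplitudes add up to $\pm\mu$, and their squared moduli add up to
$\Delta^2$. The Cauchy-Schwarz inequality gives $\mu\le d\,\Delta$.

For the exact dynamics, project $\Psi(0)$ onto the $d$ levels with
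$E_a\le\kappa N$. Since $H\ge0$ and $\langle H\rangle\le CN$, a large fixed
$\kappa$ makes the norm of the discarded part at most $\mu/2$.
With $A$ the operator of $p_L-\frac12$, which has $A_{aa}=0$, we get
$|\sum_{a\ne b}\psi_a^*\psi_bA_{ab}|\ge\mu/2$, the sum running over the
retained levels. Cauchy-Schwarz and (\ref{var}) give $\mu/2\le d\,\Delta$.
Repulsion raises every level, and $e_k\ge ck$. Thus for any $s>0$
\begin{equation}
d\le e^{s\kappa N}\prod_{k\ge1}\big(1-e^{-sck}\big)^{-1}
\le e^{s\kappa N+C/s},
\end{equation}
and $s=N^{-1/2}$ completes the proof. $\square$

Theorems 2 and 3 together fix the stretched exponent. For almost every
condensate (iii) with a nonzero initial imbalance,
\begin{equation}\label{law}
\Delta^2=\exp\!\big(-N^{1/2+o(1)}\big).
\end{equation}
This is an effect of the interaction, since for $\lambda=0$ the function
$p_L(t)$ of a condensate does not depend on $N$ at all. Yet the exponent
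$\frac12$ is the same for every $\lambda>0$ allowed by Theorem 1.
In particular, the revivals found at weak coupling \cite{Milburn,Sakmann} fill
a vanishing fraction of the time. The BH model has $M=2$ and hence
$\Delta\ge\mu/(N+1)$, however its parameters and orbitals are optimized.
More generally, by (\ref{modes}), reproducing (\ref{law}) takes at least
$N^{1/2-o(1)}$ time-independent orbitals.

To conclude, the 1D bosonic Josephson junction equilibrates under the full
Schr\"odinger dynamics for generic barriers and all but countably many
repulsion strengths. Its density, natural occupations and reduced density
matrices stay close to stationary values for nearly all times when $N$ is
large. This holds for the ground-state quench of Ref.~\cite{Sakmann}, and an
arbitrarily weak random phase makes the fluctuations smaller than any power of
$1/N$, which no fixed set of orbitals can describe.
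Three questions remain open. Theorem 1 covers barriers arbitrarily close to
$V_0$, but it does not decide a single prescribed barrier or coupling.
We have no bound on the time needed to equilibrate, so long self-trapped
transients are not excluded. The degree of fragmentation of the stationary
state is also left undetermined.

\end{document}
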